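# The algebra of matrices over a finite semiring and the dimensions of its simple modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Thévenaz found the dimensions of the simple modules for the monoid of Boolean matrices. We prove a dimension formula for the monoid of $n\times n$ matrices over any finite semiring, with coefficients in any field. It is an alternating sum over subquotients of a finite semimodule, it holds for all $n$, and its ingredients do not depend on $n$. In characteristic zero, each term is given by a Schur coefficient of the $n$-th power of a symmetric function.

## 1. Introduction

Fix a field $k$ and a finite semiring $S$, and write $\mathcal R_n$ for the $k$-algebra of the multiplicative monoid of $n\times n$ matrices over $S$. For the Boolean semiring, the main theorem of Bouc and Thévenaz [BT] says that the simple module attached to a poset $E$ and a simple $k\operatorname{Aut}(E)$-module $V$ has dimension

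$$\frac{\dim V}{|\operatorname{Aut}(E)|}\sum_{i=0}^{|E|}(-1)^i\binom{|E|}{i}(g-i)^n. \tag{1.1}$$

Here $g$ is the cardinality of a lattice built from $E$, its germ closure [Bo].

Most other work concerns rings. Kovács [Ko] settled the case of a finite field whose characteristic differs from that of $k$; see also [Ku]. Djament, Touzé and Vespa [DTV] proved tensor product theorems for simple functors on additive categories. For finite rings of order invertible in $k$, Djament and Gaujal [DG] classified the simple functors and proved a conjecture of [DTV] on the form of their dimensions. Functors over other semirings are studied in [Gu] and [EA]. For general $S$, the methods of [SS] show that the dimension of a simple functor is an exponential polynomial for large $n$.

Our purpose is to extend (1.1) to every finite semiring and every field. We attach to each simple module a finite $S$-semimodule $M$, a set $\mathcal C$ of maximal subsemimodules, a set $\Theta$ of minimal congruences, and integers $\ell\ge1$ and $d\ge0$. We prove in Theorem 7.1 that its dimension is

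$$\frac{\ell}{|\operatorname{Aut}(M)|}\sum_{I\subseteq\mathcal C}\ \sum_{J\subseteq\Theta}(-1)^{|I|+|J|}\,|U_J|\sum_{j=0}^{d}\binom nj c_j(I,J)\,|M_{I,J}|^{\,n-j}. \tag{1.2}$$

Here $M_{I,J}$ is the subquotient of $M$ defined by $I$ and $J$, the group $U_J$ is an explicit abelian group of automorphisms, and $c_j(I,J)$ is the dimension of a cross effect. If $k$ is algebraically closed of characteristic zero, the inner sum is a Schur coefficient of $h_{I,J}^{\,n}$, for an explicit symmetric function $h_{I,J}$ with constant term $|M_{I,J}|$. Polynomial factors in $n$ are absent from (1.1), and we determine exactly for which $S$ and $k$ they occur.

The integers $c_j(I,J)$ come from simple modules for symmetric groups and for an algebra of dimension at most $|S||M|^2$. We take these modules as input. Some such input is unavoidable, since every simple module of every finite monoid already appears for $n=1$ (Example 8.2). In positive characteristic we construct the spaces of dimension $c_j(I,J)$, but give no general closed expression for these numbers. For $S=\mathbb F_p$, such an expression would give the degrees of the simple $GL_n(\mathbb F_p)$-modules in defining characteristic. For the truncated semirings $\{0,1,\dots,t\}$, we compute all the $c_j(I,J)$ in Example 8.1.

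As in [BT], we let $n$ vary and work with functors. Section 3 realizes each simple functor by imposing one condition for every maximal subsemimodule and every minimal congruence of $M$. This is modelled on the use of the functors $X\mapsto k[M^X]$ in [BT] and [DG]. The conditions are not independent, so inclusion-exclusion does not apply to them. The main step, in Section 4, is to replace them by a subfamily to which it does apply. Section 5 computes the dimension. Section 6 describes the coefficients by means of cross effects [EM] and Beck modules [Be], adapting the norm construction used in [DTV]. The results of [BT] are not used in the proofs.

## 2. Preliminaries on semimodules

Semirings have a unit and an absorbing zero, and need not be commutative. Let $p\ge0$ be the characteristic of $k$ and let $\bar k$ be an algebraic closure. If $p=0$, every positive integer counts as prime to $p$.

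**2.1. Notation and definitions.** Natural numbers are viewed as central elements of $S$. There is an integer $\pi\geq 1$ such that two large integers are equal in $S$ if and only if they are congruent modulo $\pi$. Let $\pi'$ be the largest divisor of $\pi$ prime to $p$. Choose large integers $\omega$ and $q$ with

$$\omega\equiv0\pmod{\pi},\qquad q\equiv1\pmod{\pi'},\qquad q\equiv0\pmod{\pi/\pi'}.$$

In $S$ we have $2\omega=\omega^2=q\pi'=\omega$ and $q^2=q+\omega=q$.

A finite left $S$-semimodule $M$ is *separable* if $qm=m$ for all $m\in M$. Then $\pi'm=\omega m$ and $m+\omega m=m$. Hence, for every finite set $X$, the algebra $\bar k[M^X]$ of the additive monoid $M^X$ is a product of copies of $\bar k$. They are indexed by the *characters*, that is, the monoid homomorphisms $M^X\to(\bar k,\times)$.

From now on $M$ is separable and $G=\operatorname{Aut}(M)$. The subsemimodule $E=\omega M$ is a lattice with join $+$. For $e\in E$, the set $N(e)=\{m\mid\omega m=e\}$ is an abelian group with zero $e$, of order prime to $p$. Put $N=\bigoplus_eN(e)$. Let $R$ be the ring of endomorphisms of $N$ generated by the maps

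$$N(e)\to N(e'),\qquad m\mapsto sm+e'\qquad(s\in S,\ se\le e'),$$

extended by zero on the other summands.

**2.2. Lemma.**

(a) *The map $P\mapsto\bigsqcup_eP(e)$ identifies the $R$-submodules of $N$ with the subsemimodules of $M$ containing $E$.*

(b) *The congruences on $M$ contained in the kernel of $m\mapsto\omega m$ are the relations $\theta_P$ whose classes are the cosets of the groups $P(e)$, where $P$ is an $R$-submodule.*

(c) *The endomorphisms of $M$ fixing $E$ pointwise are the elements of $\operatorname{End}_R(N)$.*

**Proof.** The projections onto the $N(e)$ belong to $R$. If $\omega(m+m')=e$, then $m+m'$ is the sum of $m+e$ and $m'+e$ in the group $N(e)$. Thus the operations of $M$ are expressed through the group laws and the generators of $R$, and conversely. All three assertions follow. ∎

For $\varphi\in E^X$, put $P(\varphi)=\prod_xP(\varphi(x))\subseteq M^X$. Each character $\chi$ has a *support* $\psi\in E^X$, defined by the property that $\chi(b)\neq0$ if and only if $\omega b\le\psi$. We say that $\chi$ *factors through* a congruence $\theta$ if it comes from $(M/\theta)^X$. Since $\chi(b)=\chi(b+\psi)$, it factors through $\theta_P$ if and only if it is trivial on $P(\psi)$.

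Maximal subsemimodules are proper and minimal congruences are nontrivial. They are of *group type* if they arise from $R$-submodules as in Lemma 2.2, and of *lattice type* otherwise. A congruence *saturates* a subset if that subset is a union of classes.

**2.3. Lemma.** *Let $C$ be a maximal subsemimodule and $\theta$ a minimal congruence.*

(a) *$C\to M/\theta$ is surjective if and only if $\theta$ does not saturate $C$.*

(b) *If $\theta$ is nontrivial on a subsemimodule $C'$, then $\theta|_{C'}$ generates $\theta$ as a congruence of $(M,+)$. This applies to $C'=E$ when $\theta$ is of lattice type.*

(c) *If $C$ is of lattice type, then $C=\{m\mid\omega m\in\omega C\}$ and $\omega C$ is maximal in $E$.*

(d) *If $C$ is of lattice type and $g\in G$ fixes an element of $E-\omega C$, then $gC=C$.*

**Proof.** For (a), the saturation of $C$ is a subsemimodule. For (b), the additive congruence generated by $\theta|_{C'}$ is $S$-stable, nontrivial and contained in $\theta$. For (c), take inverse images of subsemimodules under $m\mapsto\omega m$.

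For (d), let $j$ be minimal in $E-\omega C$. If a subsemimodule $E'$ of $E$ is not contained in $\omega C$, then $j=c+e'$ with $c\in\omega C$ and $e'\in E'$. As $e'\notin\omega C$ and $e'\le j$, we get $j\in E'$. Applied to the fixed points of $g$, this gives $gj=j$. Hence $j\notin g(\omega C)$, which forces $g(\omega C)\subseteq\omega C$. ∎

**2.4. Proposition.** *Consider the bipartite graph on the maximal subsemimodules and minimal congruences of lattice type in which $C$ and $\theta$ are adjacent when $C\to M/\theta$ is bijective. This graph is a forest.*

**Proof.** An edge gives a retraction $\rho:E\to\omega C$ with kernel $\theta|_E$. Take $e\in E-\omega C$ and put $e'=e+\rho e$, so that $\rho e'=\rho e\le e'$. If $e'\in\omega C$, then $e\le\rho e$. Thus one of the subsemimodules $\{x\mid x\le\rho x\}$ and $\{x\mid\rho x\le x\}$ strictly contains $\omega C$, and so equals $E$. Call the edge *upper* in the first case and *lower* in the second.

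For an upper edge, $\rho x$ is the greatest element of the class of $x$, and also the least element of $\omega C$ above $x$. So $C$ and $\theta$ determine each other, by Lemma 2.3. The same holds for lower edges, with the order reversed. Hence upper and lower edges alternate along any cycle. But the sum of the heights of the elements of $\omega C$ strictly increases on passing from the lower to the upper neighbour of a congruence. So there is no cycle. ∎

## 3. Graded functors and simple functors

Consider the category whose objects are finite sets and whose morphisms from $X$ to $Y$ are the matrices $A\in S^{Y\times X}$. A *functor* means a functor from this category to $k$-vector spaces. We write $[A]v$ for the action of $A$ on $v$. For a finite group $H$, put $\operatorname{Tr}_H=\sum_{h\in H}h$.

**3.1. Definition.** An *$M$-functor* is a functor $F$ with finite-dimensional values, together with gradings $F(X)=\bigoplus_{m\in M^X}F(m)$ and actions $b\mapsto\tau_b$ of the additive monoids $M^X$, such that

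$$[A]F(m)\subseteq F(Am),\qquad\tau_bF(m)\subseteq F(m+b),\qquad[A]\tau_b=\tau_{Ab}[A],$$

$$[A+qB]v=\tau_{Bm}[A]v\qquad\text{for }v\in F(m). \tag{3.2}$$

For $H\le G$, it is *$H$-equivariant* if $H$ acts on the functor $F$ with $hF(m)=F(hm)$ and $h\tau_b=\tau_{hb}h$.

The basic example is $X\mapsto k[M^X]$. The representable functor $X\mapsto k[S^{X\times X_0}]$ is a $(qS)^{X_0}$-functor: the matrix $A$ has degree $qA$, and $\tau_b[A]=[A+b]$.

**3.3. Notation.** For a subsemimodule $C$, put $F_C(X)=\bigoplus_{m\in C^X}F(m)$. This is a subfunctor of $F$ and a $C$-functor. For a congruence $\theta$, let $\mathfrak i_\theta$ be the kernel of $k[M^X]\to k[(M/\theta)^X]$, and put

$$K_\theta(X)=\mathfrak i_\theta F(X),\qquad F^\theta=F/K_\theta .$$

The subfunctor $K_\theta$ is graded by $(M/\theta)^X$, and $F^\theta$ is an $M/\theta$-functor. Over $\bar k$, the space $K_\theta(X)$ is the sum of the eigenspaces of the characters which do not factor through $\theta$.

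For a set $\mathcal C$ of maximal subsemimodules and a set $\Theta$ of minimal congruences, put

$$F_{\mathcal C}=\sum_{C\in\mathcal C}F_C,\qquad K_\Theta=\bigcap_{\theta\in\Theta}K_\theta,\qquad Q(F;\mathcal C,\Theta)=K_\Theta/(K_\Theta\cap F_{\mathcal C}).$$

When all maximal subsemimodules and all minimal congruences are taken, we write $F_-$, $F^+$ and $Q(F)$.

A character is *faithful* if it factors through no nontrivial congruence. We have $F^+(X)=\varepsilon_XF(X)$, where $\varepsilon_X\in k[M^X]$ is the idempotent belonging to the faithful characters. The group $G$ permutes these characters freely. So, for $G$-equivariant $F$, the $kG$-module $F^+(X)$ is projective. It follows that $(F^+)^G=\operatorname{Tr}_GF^+$ and that $F\mapsto(F^+)^G$ is exact.

For $\beta=\sum_Bc_B[B]\in k[S^{Y\times X}]$ and $m\in M^X$, put $\beta(m)=\sum_Bc_B[Bm]\in k[M^Y]$.

**3.4. Lemma.** *Suppose that the entries of $m\in M^X$ generate $M$, and let $z\in\varepsilon_Yk[M^Y]$. There exists $\beta$ such that $\beta(m)=z$, and $\beta(m')=0$ whenever $M'$ is separable, $|M'|\le|M|$, $m'\in M'^X$ and $(M',m')\not\cong(M,m)$.*

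**Proof.** The maps $\beta\mapsto\beta(m')$ are homomorphisms on the algebra of the additive monoid $S^{Y\times X}$, and $\beta\mapsto\beta(m)$ is surjective. In particular, the kernels of $\beta\mapsto\varepsilon_Y\beta(m)$ and $\beta\mapsto(1-\varepsilon_Y)\beta(m)$ are comaximal. By the Chinese remainder theorem, it suffices to show that the first is also comaximal with the kernel of each $\beta\mapsto\beta(m')$.

Otherwise there are a faithful character $\chi=(\chi_y)_{y\in Y}$ of $M^Y$ and a character $\chi'$ of $M'^Y$ with $\chi(Bm)=\chi'(Bm')$ for all $B$. If two rows $r,r'$ satisfy $rm'=r'm'$, then $\chi_y(srm)=\chi_y(sr'm)$ for all $y\in Y$ and $s\in S$. Faithfulness gives $rm=r'm$. So $rm'\mapsto rm$ maps a subsemimodule of $M'$ onto $M$. As $|M'|\le|M|$, this is an isomorphism $(M',m')\cong(M,m)$, a contradiction. ∎

**3.5. Theorem.** *If $F$ is a simple $G$-equivariant $M$-functor, then $L_{M,F}=\operatorname{Tr}_GQ(F)$ is a simple functor. Every simple functor arises from a pair $(M,F)$, unique up to isomorphism. If $L_{M,F}(X)\ne0$, then $|M|\le|S|^{|X|}$.*

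**Proof.** The functor $L_{M,F}$ is the image of $(F^+)^G$ in $F/F_-$. To see that it is nonzero, take a nonzero homogeneous $v\in F(X)$. Let $Z$ be the set of pairs of distinct elements of $M$, let $\iota$ be the matrix of the inclusion of $X$ in $Y=X\sqcup Z\sqcup M$, and put

$$z=1\otimes\bigotimes_{(a,a')\in Z}([a]-[a'])\otimes[\mathrm{id}_M]\ \in\ \varepsilon_Yk[M^Y].$$

The elements $\tau_{(0,b)}[\iota]v$ have distinct degrees, and are nonzero since they project to $v$. So $z[\iota]v\ne0$. Its degrees generate $M$, and its $G$-conjugates involve disjoint sets of degrees. Hence its trace is not in $F_-$.

Next let $F$ be any $G$-equivariant $M$-functor. Let $v\in F(X)^G$ and let $v_m$ be its component in a degree $m$ which generates $M$. For $z$ and $\beta$ as in Lemma 3.4, formula (3.2) gives

$$\sum_Bc_B[A+qB]v=\sum_{m'}\beta(m')[A]v_{m'}=\operatorname{Tr}_G\big(z[A]v_m\big). \tag{3.6}$$

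Therefore the subfunctor generated by $v$ contains $(F'^+)^G$, where $F'$ is the equivariant sub-$M$-functor generated by $v_m$. This proves that $L_{M,F}$ is simple when $F$ is.

For uniqueness, the operators on the left of (3.6) do not all vanish on $L_{M,F}$. They do vanish on every $M'$-functor with $|M'|\le|M|$ and $M'\not\cong M$. So $M$ is determined. Suppose that $F\not\cong F_1$ but $L_{M,F}\cong L_{M,F_1}$. Lift a nonzero element of the graph of an isomorphism to $v\in(F\oplus F_1)(X)^G$. For a suitable $m$, the subobject $F'$ above contains $F$. Then the graph contains $L_{M,F}\oplus0$, which is absurd.

Finally, let $L$ be simple with $L(X_0)\ne0$. It is a quotient of a representable functor. So we can choose $M$ of least cardinality such that $L$ is a subquotient of some $M$-functor, and $|M|\le|S|^{|X_0|}$. For any $M$-functor $F$, minimality shows that $L$ is a subquotient neither of $F_-$ nor of $F/F^+\subseteq\bigoplus_\theta F^\theta$. Every $M$-functor is isomorphic, as a functor, to the fixed points of the direct sum of its $G$-twists. Hence $L$ is a subquotient of $(F^+)^G$ for some equivariant $F$.

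By induction on $\dim F(X_0)$, this $F$ has a finite equivariant filtration whose quotients are simple or vanish at $X_0$. Indeed, the subobject generated by a nonzero homogeneous element of $F(X_0)$ has a simple quotient in which that element survives. By exactness we may therefore take $F$ simple. Then $L$ is a subquotient of $L_{M,F}$, hence isomorphic to it. ∎

## 4. Removing the redundant conditions

An $M$-functor is *isotypic* if it is a nonzero finite direct sum of copies of one simple $M$-functor. Until Theorem 4.6, $F$ is isotypic.

**4.1. Notation and definitions.** A subsemimodule $C$ is *active* if $F_C\ne0$. A congruence $\theta$ is *active* if $F^\theta\ne0$. Inactive members of $\mathcal C$ and $\Theta$ have no effect on $Q(F;\mathcal C,\Theta)$.

The operators $\tau_c$ with $c\in E^X$ and $c\le\omega m$ are commuting idempotents on $F(m)$. They give a decomposition

$$F(m)=\bigoplus_{\psi\le\omega m}F(\psi,m),$$

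where $\tau_c$ acts on $F(\psi,m)$ by $1$ if $c\le\psi$ and by $0$ otherwise. For $b\in N(\psi)$, the map $\tau_b:F(\psi,m)\to F(\psi,m+b)$ is bijective.

We also filter $F(X)$ by the height of $\omega m$ in $E^X$. On the associated graded module $\operatorname{gr}F(X)$, an element $b$ acts in degree $m$ by $\tau_b$ if $\omega b\le\omega m$, and by zero otherwise. The same characters occur in $F(X)$ and in $\operatorname{gr}F(X)$.

**4.2. Lemma.** *Fix $0\ne v\in F(\psi,m)$, put $\varphi=\omega m$, and let $P$ be an $R$-submodule of $N$.*

(a) *If $C$ is active, then $F(X)=k[M^X]\,F_C(X)$ for all $X$.*

(b) *If $\theta$ is active, then $K_\theta$ contains no nonzero homogeneous element.*

(c) *$P$ is active if and only if $m\in P(\varphi)+N(\psi)$.*

(d) *$\theta_P$ is active if and only if the kernel of $P(\psi)\to P(\varphi)$, $b\mapsto b+\varphi$, fixes $v$. The "if" part holds for any $M$-functor.*

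(e) *The intersection of the active maximal $R$-submodules is active. If $W$ is the sum of the simple $R$-submodules $P$ with $\theta_P$ active, then $\theta_W$ is active.*

**Proof.** For (a) and (b), we may assume $F$ simple. The translates of $F_C$ span a nonzero sub-$M$-functor, and the homogeneous elements of $K_\theta$ span a proper one.

(c) If $m=m_1+b$ with $m_1\in P(\varphi)$ and $b\in N(\psi)$, then $\tau_{-b}v\ne0$ has degree $m_1$. Conversely, by (a), $v$ is a sum of terms $\tau_bv_1$ with $v_1\in F(m_1)$, $m_1\in P^X$ and $m_1+b=m$. Such a term is fixed by $\tau_{\omega b}$. One of them has a nonzero component in $F(\psi,m)$, and for that one $\omega b\le\psi$. Then $m=(m_1+\varphi)+(b+\psi)$.

(d) If $b$ is in the kernel, then $\tau_bv-v=(\tau_b-\tau_\psi)v$ is a homogeneous element of $K_{\theta_P}$, so (b) gives "only if". Conversely, the component of $\sum_{b\in P(\psi)}\tau_bv$ in degree $m$ is $v$ times the order of the kernel, hence nonzero. So a character with support $\psi$, trivial on $P(\psi)$, occurs in $\operatorname{gr}F(X)$.

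(e) Condition (c) says that the image of $m$ in $(N/P)(\varphi)$ comes from $(N/P)(\psi)$. This passes to direct sums of quotients of $N$. The quotient of $N$ by the intersection in question is a direct sum of quotients by active maximal submodules. Likewise, condition (d) passes to direct sums of submodules. ∎

**4.3. Notation.** We keep the notation $W$. Let $\mathcal C$ be a set of active maximal subsemimodules, and let $N'\subseteq N$ be the intersection of its members of group type. Then $N'$ is active and $N/N'$ is semisimple. We call $\mathcal C$ *closed* if it contains all maximal $R$-submodules which contain $N'$. Inside $\operatorname{End}_R(N)$, put

$$W_0=W\cap N',\qquad\Lambda=1+\operatorname{Hom}_R(N/N',W),\qquad U=1+\operatorname{Hom}_R(N/N',W_0).$$

Thus $\Lambda$ is a monoid of endomorphisms of $M$, and $U$ is an abelian subgroup of $G$ of order prime to $p$.

**4.4. Lemma.** *For $u\in\Lambda$ and $v\in F(m)$, there is a unique $\tilde uv\in F(um)$ congruent to $v$ modulo $K_{\theta_W}$. This defines an action of $\Lambda$ on the functor $F$ with the following properties.*

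(a) *$\tilde u\tau_b=\tau_{ub}\tilde u$, and $\tilde u$ commutes with the endomorphisms of the $M$-functor $F$.*

(b) *$\tilde u$ is the identity on $F(m)$ if $um=m$.*

(c) *If $ua\equiv a$ modulo $\theta$ for all $a\in M$, then $\tilde uv-v\in K_\theta$ for all $v$.*

**Proof.** By Lemma 4.2(a), write $v=\sum_i\tau_{b_i}v_i$ with each $v_i\in F_{N'}$ homogeneous and each term of degree $m$. Put $\tilde uv=\sum_i\tau_{ub_i}v_i$. This proves existence and (c). Uniqueness follows from Lemma 4.2(b) and (e), and it implies the other assertions. ∎

Given sets $\mathcal C$ and $\Theta$ of active elements, draw an arrow $C\to\theta$ when the map $C\to M/\theta$ is surjective, and an arrow $\theta\to C$ when it is injective. A vertex $y$ is *removable* if there is an arrow $x\to y$ such that $x$ receives no arrow from any vertex other than $y$. We call $x$ a *witness* for $y$.

**4.5. Lemma.**

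(a) *Deleting a removable vertex does not change $Q(F;\mathcal C,\Theta)$.*

(b) *If there is an arrow, and no vertex of group type receives one, then some vertex is removable.*

**Proof.** (a) Suppose that $\theta$ has witness $C$, and put $\Theta'=\Theta-\{\theta\}$. Lemma 4.2(a) gives $F=F_C+K_\theta$. Each $\theta'\in\Theta'$ is nontrivial on $C$, so $\mathfrak i_{\theta'}$ is generated by $\mathfrak i_{\theta'}\cap k[C^X]$, by Lemma 2.3(b). Let $\mathfrak a$ be the product of these ideals of $k[C^X]$. Since $k[M^X]$ is commutative and semisimple,

$$K_{\Theta'}(X)=\mathfrak aF(X)=\mathfrak aF_C(X)+\mathfrak aK_\theta(X)\subseteq F_C(X)+K_\Theta(X).$$

So $K_{\Theta'}$ and $K_\Theta$ have the same image in $F/F_{\mathcal C}$.

Suppose now that $C$ has witness $\theta$. Then $\theta$ saturates every other $C'\in\mathcal C$. Let $v\in K_\Theta(X)\cap F_{\mathcal C}(X)$, and consider a $\theta$-class of $M^X$ contained in no $C'^X$. The component of $v$ on this class belongs to $K_\theta$. Its degrees lie in $C^X$, which meets the class at most once. So it is homogeneous, and vanishes by Lemma 4.2(b). Thus $v\in F_{\mathcal C-\{C\}}(X)$.

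(b) Give $C$ the size $|C|$ and $\theta$ the size $|M/\theta|$. Size does not increase along arrows, and it is preserved only when $C\to M/\theta$ is bijective. Let $\mathcal V$ consist of the origins of arrows which have the largest size. An arrow into $\mathcal V$ comes from $\mathcal V$ and has a reverse arrow, so it is an edge of the forest of Proposition 2.4. Some $x\in\mathcal V$ has at most one neighbour in $\mathcal V$ in this forest. If it has one, that neighbour is removable. Otherwise the target of any arrow from $x$ is removable. ∎

Write $\mathcal C^\perp$ for the set of all minimal congruences which saturate every member of $\mathcal C$. We shall need Kovács' theorem ([Ko]; see [Ku, Theorem 2.1]): *if $\mathbb F$ is a finite field of characteristic different from $p$, the span of the singular matrices in the monoid algebra $k[M_c(\mathbb F)]$ has an identity element.*

**4.6. Theorem.** *Let $F$ be a simple $G$-equivariant $M$-functor. There exist a subgroup $H\le G$, an isotypic $H$-stable summand $F'$ with $F=\bigoplus_{g\in G/H}gF'$, and an $H$-stable closed set $\mathcal C$ for $F'$, such that:*

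(a) *$U\subseteq H$, and each $u\in U$ acts on $F'$ as $\tilde u$;*

(b) *$L_{M,F}\cong\operatorname{Tr}_HQ(F';\mathcal C,\mathcal C^\perp)$.*

**Proof.** We modify a quadruple $(H,F',\mathcal C,\Theta)$, keeping $\mathcal C$ and $\Theta$ stable under $H$ and preserving the isomorphism

$$L_{M,F}\cong\operatorname{Tr}_HQ(F';\mathcal C,\Theta). \tag{4.7}$$

If $F'=\bigoplus_{h\in H/H_1}hF''$ with $F''$ stable under $H_1$, projection onto $F''$ shows that $(H,F')$ can be replaced by $(H_1,F'')$. Moreover, $F''$ is simple as an equivariant object if $F'$ is.

*Step 1: passing to an isotypic component.* The $M$-functor $F$ is finitely generated. So it has a maximal subobject, and the $G$-conjugates of this subobject intersect in zero. Thus $F$ is semisimple of finite length. Let $F'$ be an isotypic component and $H$ its stabilizer. Let $\mathcal C$ and $\Theta$ consist of all active maximal subsemimodules and minimal congruences. Then (4.7) holds and $\mathcal C$ is closed. By Lemma 4.4, elements of $\Lambda\cap G$ preserve the isomorphism type of $F'$, so $\Lambda\cap G\subseteq H$.

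*Step 2: obtaining* (a). For $u\in U$, the map $\delta(u)=\tilde u^{-1}u$ is an automorphism of the $M$-functor $F'$. By Lemma 4.4, $\delta$ is a homomorphism, and $h\delta(u)h^{-1}=\delta(huh^{-1})$ for $h\in H$. For $C\in\mathcal C$ of group type, let $\epsilon_C$ be the average of $\delta$ over

$$U^C=1+\operatorname{Hom}_R(N/C,W_0).$$

These idempotents commute, and $H$ permutes their nonzero common eigenspaces transitively. Choose one eigenspace $F''$. Let $\mathcal A$ be the set of $C$ with $\epsilon_C=1$ on $F''$, and let $N_1'$ be the intersection of these $C$. As $N/N'$ is semisimple, the groups $U^C$ with $C\in\mathcal A$ generate $1+\operatorname{Hom}_R(N/N_1',W_0)$. Hence $\mathcal A$ consists of all maximal $R$-submodules containing $N'_1$. If $N_1'=N'$, then $F''=F'$ and $\delta$ is trivial, which is (a).

Otherwise pass to $F''$ and its stabilizer $H_1$. This is the stabilizer of $N_1'$ in $H$, so it contains $U$. Let $\mathcal C_1$ be obtained from $\mathcal C$ by deleting the members of group type outside $\mathcal A$. For a deleted $C$, the group $U^C$ acts on $F''_C$ through $\delta$, by Lemma 4.4(b), so it has no nonzero fixed point there. Since $|U|$ is invertible in $k$, the kernel of the surjection

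$$Q(F'';\mathcal C_1,\Theta)\longrightarrow Q(F'';\mathcal C,\Theta)$$

has no nonzero $U$-fixed point. Therefore this map is an isomorphism on the images of $\operatorname{Tr}_{H_1}$, and $(H_1,F'',\mathcal C_1,\Theta)$ satisfies (4.7). The set $\mathcal C_1$ is closed. The new group $\Lambda\cap G$ fixes $N_1'$ pointwise, so it lies in $H_1$. We can thus repeat the step until (a) holds.

*Step 3: removing congruences of group type.* Let $\Theta_0$ be obtained from $\Theta$ by deleting the $\theta_P$ with $P\not\subseteq N'$. Choose decompositions $W=W_0\oplus W_1$ and $N=N_1\oplus W_1$ with $N'\subseteq N_1$. Extension by the identity on $N_1$ embeds the multiplicative monoid $\operatorname{End}_R(W_1)$ in $\Lambda$. It is a product of matrix monoids over finite fields of characteristic different from $p$. By Kovács' theorem, its algebra contains an element $\kappa$ such that $\kappa-1$ is a combination of noninvertible elements, and $a\kappa=0$ for all noninvertible $a$.

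Let $v\in K_{\Theta_0}(X)^U$ and $w=\tilde\kappa v$. We check that $w\in K_\Theta(X)^U$ and $w\equiv v$ modulo $F'_{\mathcal C}$.

The image of a noninvertible $a$ lies in a member of $\mathcal C$, which gives the congruence. Each $\theta\in\Theta_0$ is generated by its restriction to $N'$, which $\Lambda$ fixes pointwise, so $w\in K_{\Theta_0}$. The identity $(1+f)a=a(1+fa)$, for $1+f\in U$, shows that $w$ is $U$-fixed.

If $P\subseteq W_1$ is simple, take a projection $a$ with kernel $P$. Then $\tilde aw=0$, so $w\in K_{\theta_P}$ by Lemma 4.4(c). Finally, let $P\subseteq W$ be any simple submodule not contained in $N'$. The projection $P\to W_0$ extends to $f:N/N'\to W_0$, and $(1-f)P\subseteq W_1$. As $w$ is $U$-fixed, again $w\in K_{\theta_P}$.

Thus $Q(F';\mathcal C,\Theta)\subseteq Q(F';\mathcal C,\Theta_0)$ have the same $U$-fixed points, hence the same image under $\operatorname{Tr}_H$. We replace $\Theta$ by $\Theta_0$.

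*Step 4: removing vertices of lattice type.* Every congruence of group type in $\Theta$ now saturates every member of $\mathcal C$, and every congruence in $\Theta$ is nontrivial on $N'$. So no vertex of group type receives an arrow. Delete all removable congruences or, if there are none, all removable subsemimodules. This preserves $H$-stability. It also preserves (4.7), since the deletions can be made one at a time without affecting the witnesses. By Lemma 4.5(b), we can repeat until no arrow is left. The submodule $N'$ and the group $U$ are unchanged.

Now $\Theta\subseteq\mathcal C^\perp$. A congruence deleted in Step 3 fails to saturate some member of $\mathcal C$ of group type. One deleted in Step 4 fails to saturate its witness, which afterwards receives no arrow and is never deleted. So $\mathcal C^\perp-\Theta$ consists of inactive congruences, and (b) follows. ∎

## 5. The evaluations of simple functors

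We keep the data of Theorem 4.6 and put $\Theta=\mathcal C^\perp$ and $Q=Q(F';\mathcal C,\Theta)(X)$. In the Boolean case, [BT] proves that the analogous module is free over the automorphism group. This fails in general, and the next result takes its place. If $p=0$, Brauer characters are ordinary characters.

**5.1. Proposition.** *The $kH$-module $Q$ is projective, and its Brauer character vanishes outside $U$.*

**Proof.** Extend scalars to $\bar k$. Call $m\in M^X$ *generic* if it lies in no $C^X$ with $C\in\mathcal C$. Call a character *generic* if it factors through no member of $\Theta$.

The join $\Phi$ of $\Theta$ saturates every member of $\mathcal C$, and $K_\Theta(X)$ is graded by $(M/\Phi)^X$. So $Q$ is the direct summand of $K_\Theta(X)$ supported in generic degrees. For the filtration of 4.1, $\operatorname{gr}Q$ is therefore the part of $\operatorname{gr}F'(X)$ with generic degrees and generic characters.

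Let $N''$ be the socle of $N'$. The members of $\Theta$ of group type correspond to the simple submodules of $N''$. Take $\psi\le\varphi$ in $E^X$, a character $\chi$ of $N''(\psi)$, and a coset $\bar m\in N(\varphi)/N''(\varphi)$. Let $\Omega(\psi,\varphi,\chi,\bar m)$ be the $\chi$-eigenspace in $\bigoplus_{m\in\bar m}F'(\psi,m)$.

By Lemma 2.3, genericity of a degree depends only on its coset. Genericity of a character depends only on its support $\psi$ and its restriction to $N''(\psi)$. So $\operatorname{gr}Q$ is the direct sum of the spaces $\Omega$ over the generic quadruples, and $H$ permutes them. For such a quadruple,

$$\chi\text{ is nontrivial on }P(\psi)\text{ for every nonzero submodule }P\subseteq N''. \tag{5.2}$$

Suppose that $h\in H$ fixes a generic quadruple with $\Omega\ne0$. We claim that $h$ fixes $E$ pointwise. Consider the endomorphism

$$r(m)=m+\sum_{g\in\langle h\rangle}g(\omega m)$$

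of $M$. Its image is $\{m\mid h\omega m=\omega m\}$. If the claim fails, the kernel of $r$ contains a minimal congruence $\theta$. Since $h\psi=\psi$, all characters with support $\psi$ factor through $\theta$. So $\theta\notin\mathcal C^\perp$, and $r(C)=r(M)$ for some $C\in\mathcal C$. Since $h\varphi=\varphi$, the set $r(M)^X$ contains a generic degree. Hence $r(C)=r(M)\not\subseteq C$. This is impossible if $C\supseteq E$. If $C$ is of lattice type, Lemma 2.3(c) and (d) give $hC=C$, so $r(C)\subseteq C$, again a contradiction. The claim is proved.

Thus $h=1+f$ with $f\in\operatorname{End}_R(N)$ preserving $N'$ and $N''$. Put $N_2=f^{-1}(N'')$. As $h$ fixes $\bar m$, the set $N_2^X$ contains a generic degree. Since $\mathcal C$ is closed, $N_2+N'=N$, and hence $fN\subseteq N'$. As $h$ fixes $\chi$, (5.2) gives $fN''=0$. An endomorphism of $N'$ which kills its socle is nilpotent, by Fitting's lemma. So $f$ is nilpotent and $h$ belongs to the group $1+f\mathbb Z[f]$, whose order is prime to $p$.

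It follows that a Sylow $p$-subgroup of $H$ permutes the nonzero summands $\Omega$ freely. Therefore $Q$ is projective.

Suppose now that the Brauer character of $Q$ is nonzero at $h$. Then it is nonzero on some $h$-stable space

$$\Omega'=\bigoplus_{\bar m\text{ generic}}\Omega(\psi,\varphi,\chi,\bar m),$$

and $h$ fixes one of the nonzero summands. So $h=1+f$ as above. Let $b\in N_2(\psi)$ satisfy $b+\varphi\in N'(\varphi)$. Then $\tau_b$ is an automorphism of $\Omega'$, and $\tau_b^{-1}h\tau_b=\chi(fb)h$ on $\Omega'$. Hence

$$\chi(fb)=1\qquad\text{whenever }b\in N_2(\psi)\text{ and }b+\varphi\in N'(\varphi). \tag{5.3}$$

By (5.2), this gives $f(N_2\cap N')=0$, that is, $fN'\cap N''=0$. So $fN'=0$. Consequently $P=fN=fN_2$ is contained in $N''$, and $N_2=N$.

The surjection $N/N'\to P$ splits. So (5.3) shows that $\chi$ is trivial on the kernel of $P(\psi)\to P(\varphi)$. This kernel preserves degrees, so it fixes the homogeneous components of any vector of $\Omega'$. By Lemma 4.2(d), $\theta_P$ is active. As $P$ is semisimple, $P\subseteq W\cap N'$, and $h\in U$. ∎

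**5.4. Notation.** Let $F_0$ be a simple summand of the $M$-functor $F'$, and let $\ell$ be the length of $F$ as an $M$-functor. For $I\subseteq\mathcal C$ and $J\subseteq\Theta$, let $C_I$ be the intersection of $I$ and $\theta_J$ the join of $J$. Thus $C_\emptyset=M$ and $\theta_\emptyset$ is equality. Put

$$M_{I,J}=C_I/\theta_J,\qquad U_J=\{u\in U\mid ua\equiv a\bmod\theta_J\text{ for all }a\in M\}.$$

For any $M$-functor $F_1$, let $(F_1)_{I,J}$ be the $M_{I,J}$-functor $(F_1^{\theta_J})_{M_{I,J}}$.

**5.5. Theorem.** *For every finite set $X$,*

$$\dim L_{M,F}(X)=\frac{\ell}{|G|}\sum_{I\subseteq\mathcal C}\ \sum_{J\subseteq\Theta}(-1)^{|I|+|J|}\,|U_J|\,\dim(F_0)_{I,J}(X).$$

**Proof.** Since $Q$ is projective, $\operatorname{Tr}_HQ=Q^H$, and $|H|\dim Q^H$ is the sum of the values of its Brauer character on the $p$-regular elements. So Proposition 5.1 gives

$$\dim L_{M,F}(X)=\frac{|U|}{|H|}\dim Q^U.$$

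The subspaces $K_\theta(X)$, for $\theta\in\Theta$, are graded by $(M/\Phi)^X$. They are $U$-stable, as each $\theta$ is generated by its restriction to $N'$. They are sums of isotypic components for $k[M^X]$, so they generate a distributive lattice. Also $\sum_{\theta\in J}K_\theta=K_{\theta_J}$. Let $Q_J$ be the part of $F'^{\theta_J}(X)$ in generic degrees. Inclusion-exclusion gives

$$[Q]=\sum_{J\subseteq\Theta}(-1)^{|J|}[Q_J]$$

in the Grothendieck group of $kU$-modules.

The group $U_J$ acts trivially on $Q_J$, by Theorem 4.6(a) and Lemma 4.4(c). Conversely, suppose that $u\in U$ fixes the $\theta_J$-class of a generic $m$. The subsemimodule $\{a\mid ua\equiv a\bmod\theta_J\}$ contains $N'$ and the entries of $m$. It equals $M$ because $\mathcal C$ is closed. Thus $U/U_J$ permutes the generic degrees freely, and

$$|U|\dim Q_J^U=|U_J|\dim Q_J=|U_J|\sum_{I\subseteq\mathcal C}(-1)^{|I|}\dim F'_{I,J}(X).$$

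Finally, $F'$ is the direct sum of $\ell|H|/|G|$ copies of $F_0$. ∎

## 6. Simple $M$-functors

It remains to find how $(F_0)_{I,J}(X)$ depends on $X$. For $Y\subseteq X$, let $q_Y$ be the diagonal matrix with entries $q$ on $Y$ and $1$ elsewhere. On an $M$-functor $F$, the $[q_Y]$ are commuting idempotents which preserve degrees and commute with translations. Put

$$\varpi_Y=\prod_{y\in Y}(1-[q_{\{y\}}]),\qquad F^\circ(X)=\varpi_XF(X).$$

An integer $j$ used as an argument stands for $\{1,\dots,j\}$. The *polynomial degree* of $F$ is the supremum of the $j$ with $F^\circ(j)\ne0$.

**6.1. Lemma.**

(a) *$F(X)$ is the direct sum of the spaces $\varpi_Y[q_{X-Y}]F(X)\cong F^\circ(Y)\otimes k[M^{X-Y}]$, for $Y\subseteq X$.*

(b) *A simple $M$-functor has finite polynomial degree.*

**Proof.** (a) Let $\iota$ be the inclusion matrix of $Y$ in $X$. The map $v\otimes[b]\mapsto\tau_{(0,b)}[\iota]v$ on $F(Y)\otimes k[M^{X-Y}]$ is graded, and is injective as one sees by projecting to $Y$. By (3.2), its image is $[q_{X-Y}]F(X)$. It commutes with $\varpi_Y$, and the assertion follows.

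(b) Take a nonzero homogeneous $v\in F(X_0)$. If $F^\circ(Y)\ne0$, simplicity gives matrices $A:X_0\to Y$ and $A':Y\to X_0$ with $[A']\varpi_Y[A]v\ne0$. Let $A_y$ be the product of column $y$ of $A'$ and row $y$ of $A$. As a linear combination of matrices, $[A']\varpi_Y[A]$ equals

$$\prod_{y\in Y}([A_y]-[qA_y]),$$

computed in the algebra of the additive monoid $S^{X_0\times X_0}$. The nonzero values of a character of this monoid are $\pi'$-th roots of unity. So every character kills every factor. The factors thus lie in the radical, whose nilpotency index bounds $|Y|$. ∎

**6.2. Definition.** A *Beck module* is a finite-dimensional graded space $T=\bigoplus_{a\in M}T_a$, with actions $b\mapsto\tau_b$ of $(M,+)$ and $s\mapsto[s]$ of $(S,\cdot)$, such that

$$\tau_bT_a\subseteq T_{a+b},\qquad[s]T_a\subseteq T_{sa},\qquad[s]\tau_b=\tau_{sb}[s],\qquad[q]=0,$$

$$[s+t]v=\tau_{ta}[s]v+\tau_{sa}[t]v\qquad\text{for }v\in T_a .$$

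These are the modules for an algebra $\mathcal B$ spanned by the elements $\tau_b[s]1_a$, where $1_a$ is the projection onto degree $a$. So $\dim\mathcal B\le|S||M|^2$.

The axioms make $\bigsqcup_aT_a$ an $S$-semimodule, in which the sum of $v\in T_a$ and $v'\in T_{a'}$ is $\tau_{a'}v+\tau_av'$. The fibre of its $X$-th power over $m\in M^X$ is $T(m)=\bigoplus_xT_{m(x)}$. Matrices and translations act linearly on these fibres, and (3.2) holds because $[q]=0$. So $m\mapsto T(m)$ is an $M$-functor.

**6.3. Notation.** Let $T_1,\dots,T_r$ be the simple Beck modules. For $\mathbf d=(d_1,\dots,d_r)$ with sum $d$, put $\Sigma_{\mathbf d}=\prod_i\Sigma_{d_i}$. Let $V_1,\dots,V_d$ be the list in which $T_i$ occurs $d_i$ times. The $M$-functor

$$\Pi(m)=V_1(m)\otimes\dots\otimes V_d(m)$$

carries an action of $\Sigma_{\mathbf d}$. Let $\Pi_{\mathbf d}$ be the sub-$M$-functor spanned by the elements

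$$\bigotimes_{j=1}^d\tau_{b+\sum_{i\ne j}m_i}\,v_j\qquad(b\in M^X,\ v_j\in V_j(m_j)).$$

Put $T^{\mathbf d}=\Pi_{\mathbf d}(1)$. In particular, $T^{\mathbf 0}=k[M]$.

By multilinearity, we may take $v_j$ in a single coordinate $f(j)\in X$. Changing $b$, we may also take $m_j$ to be zero outside $f(j)$. This gives

$$\Pi_{\mathbf d}(X)=\bigoplus_{f:\{1,\dots,d\}\to X}\ \bigotimes_{x\in X}T^{\mathbf d(f,x)}, \tag{6.4}$$

where $\mathbf d(f,x)$ records the multiplicities of the $T_i$ among the $V_j$ with $f(j)=x$.

**6.5. Theorem.** *Assume that the $T_i$ are absolutely simple. Up to isomorphism, the simple $M$-functors are, without repetition,*

$$F_{\mathbf d,D}=\operatorname{Tr}_{\Sigma_{\mathbf d}}(\Pi_{\mathbf d}\otimes D),$$

*where $D$ is a simple $k\Sigma_{\mathbf d}$-module. The polynomial degree of $F_{\mathbf d,D}$ is $d$.*

**Proof.** Let $F$ have polynomial degree at most $d$, and put $\varpi=\varpi_{\{1,\dots,d\}}$. Write a $d\times d$ matrix as $A=\sum_{y\in Y}A_y$, where $A_y$ is zero outside one position $(i(y),j(y))$. Put $A_Z=\sum_{y\in Z}A_y$. We claim that, for $v\in F^\circ(d)$ of degree $m$,

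$$\varpi[A]v=\sum_Z\tau_{A_{Y-Z}\,m}[A_Z]v, \tag{6.6}$$

where $Z$ runs over the subsets of $Y$ on which both $i$ and $j$ are bijective.

To prove this, factor $A=A'A''$ through $Y$. Here row $y$ of $A''$ has the entry of $A_y$ in column $j(y)$, and $A'$ is the matrix of the map $i$. Insert $1=\sum_Z\varpi_Z[q_{Y-Z}]$ between the factors. The terms with $|Z|>d$ vanish by Lemma 6.1(a). The relations

$$q_{\{x\}}A'=A'q_{i^{-1}(x)},\qquad A''q_{\{x\}}=q_{j^{-1}(x)}A''$$

show that $\varpi[A'][q_{Y-Z'}][A'']\varpi=0$ unless $i$ and $j$ are surjective on $Z'$. Expanding each $\varpi_Z$, we are left with the terms $\varpi[A_Z+qA_{Y-Z}]v$ for $Z$ as in (6.6). Now use (3.2) and the fact that $[A_Z]$ commutes with $\varpi$.

Apply (6.6) to a diagonal matrix with one entry written as $s+t$. It shows that translations and diagonal matrices satisfy the relations of Definition 6.2 in each coordinate of $F^\circ(d)$. Together with the permutation matrices, they make $F^\circ(d)$ a module for $\mathcal B\wr\Sigma_d=\mathcal B^{\otimes d}\rtimes\Sigma_d$. By (6.6), the sub-$M$-functor generated by a submodule of $F^\circ(d)$ meets $F^\circ(d)$ in that submodule only.

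Hence, if $F$ is simple of polynomial degree $d$, the module $F^\circ(d)$ is simple. It also determines $F$: for two such functors, the graph of an isomorphism of these modules generates a proper subobject of their direct sum projecting onto both.

By Clifford theory (see [CT]), the simple $\mathcal B\wr\Sigma_d$-modules are, without repetition,

$$\operatorname{Ind}_{\mathcal B^{\otimes d}\rtimes\Sigma_{\mathbf d}}^{\mathcal B\wr\Sigma_d}(V_1\otimes\dots\otimes V_d\otimes D). \tag{6.7}$$

In (6.4), $\varpi_X$ selects the surjective maps $f$. So $\Pi_{\mathbf d}$ has polynomial degree $d$, and $\Pi_{\mathbf d}^\circ(d)$ is a sum of copies of $V_1\otimes\dots\otimes V_d$ indexed by bijections. The group $\Sigma_{\mathbf d}$ permutes these copies freely. Thus $F_{\mathbf d,D}^\circ(d)$ is the module (6.7).

It remains to see that $F_{\mathbf d,D}$ is simple. The summand of (6.4) indexed by $f$ is obtained from $\Pi^\circ_{\mathbf d}(d)$ by the matrix of $f$ and translations. So $F_{\mathbf d,D}$, a quotient of $\Pi_{\mathbf d}\otimes D$, is generated by (6.7). On the other hand, suppose that a homogeneous element of $(\Pi_{\mathbf d}\otimes D)(X)$ has a nonzero $f$-component. The transpose of the matrix of $f$, followed by $\varpi$, sends it to an element with nonzero identity component. So every nonzero subobject of $F_{\mathbf d,D}$ meets (6.7), and is therefore the whole of $F_{\mathbf d,D}$. ∎

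## 7. Simple modules for the algebra of matrices

We keep Notation 5.4. Let $d$ be the polynomial degree of $F_0$, and put

$$c_j(I,J)=\dim\,((F_0)_{I,J})^\circ(j).$$

Suppose for a moment that $k$ is algebraically closed of characteristic zero. Then $F_0=F_{\mathbf d,D}$, where $D$ corresponds to an $r$-tuple of partitions $\boldsymbol\lambda$. Let $\operatorname{ch}$ be the Frobenius characteristic, with values in symmetric functions in $r$ sets of variables. Let $s_{\boldsymbol\lambda}=\operatorname{ch}D$ be the corresponding product of Schur functions. Define the formal series

$$h_{I,J}=\sum_{\mathbf e\in\mathbb N^r}\operatorname{ch}\big((\Pi_{\mathbf e})_{I,J}(1)\big).$$

Its constant term is $|M_{I,J}|$, and only its terms with $\mathbf e\le\mathbf d$ will matter.

**7.1. Theorem.** *Let $S$ be a finite semiring, $k$ a field, and $n\ge0$.*

(a) *The simple $\mathcal R_n$-modules are, without repetition, the nonzero spaces $L_{M,F}(n)$, where $(M,F)$ runs over the isomorphism classes of pairs in Theorem 3.5.*

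(b) *For every such pair,*

$$\dim L_{M,F}(n)=\frac{\ell}{|\operatorname{Aut}(M)|}\sum_{I\subseteq\mathcal C}\ \sum_{J\subseteq\Theta}(-1)^{|I|+|J|}\,|U_J|\sum_{j=0}^{d}\binom nj c_j(I,J)\,|M_{I,J}|^{\,n-j}.$$

(c) *If $k$ is algebraically closed of characteristic zero, then*

$$\dim L_{M,F}(n)=\frac{\ell}{|\operatorname{Aut}(M)|}\sum_{I\subseteq\mathcal C}\ \sum_{J\subseteq\Theta}(-1)^{|I|+|J|}\,|U_J|\,\big\langle s_{\boldsymbol\lambda},\,h_{I,J}^{\,n}\big\rangle .$$

**Proof.** For any small category, evaluation at an object is a bijection between the isomorphism classes of simple functors not vanishing there and those of simple modules for its endomorphism monoid. This is the argument of [Gr, §6.2], recalled in [BT]. So (a) follows from Theorem 3.5. Part (b) follows from Theorem 5.5 and Lemma 6.1 applied to $(F_0)_{I,J}$.

In characteristic zero, taking $\Sigma_{\mathbf d}$-fixed points commutes with the operation $(-)_{I,J}$. Since $D$ is self-dual, $\dim(F_0)_{I,J}(n)$ is the multiplicity of $D$ in $(\Pi_{\mathbf d})_{I,J}(n)$. The operation $(-)_{I,J}$ acts factor by factor in (6.4), so

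$$(\Pi_{\mathbf d})_{I,J}(n)\cong\bigoplus_{\mathbf e_1+\dots+\mathbf e_n=\mathbf d}\operatorname{Ind}_{\Sigma_{\mathbf e_1}\times\dots\times\Sigma_{\mathbf e_n}}^{\Sigma_{\mathbf d}}\ \bigotimes_{x=1}^n(\Pi_{\mathbf e_x})_{I,J}(1).$$

The characteristic of this module is the part of $h_{I,J}^{\,n}$ of multidegree $\mathbf d$. This proves (c). ∎

**7.2. Corollary.**

(a) *There are rational polynomials $f_a$ of degree at most $d$ such that*
$$\dim L_{M,F}(n)=\sum_{a=1}^{|M|}f_a(n)\,a^n\qquad\text{for all }n\ge0 .$$
*The polynomial $f_{|M|}$ has degree exactly $d$.*

(b) *The $f_a$ are constant for all simple functors, as in* (1.1), *if and only if $1+t=1$ in $S$ for some positive integer $t$ prime to $p$.*

**Proof.** Part (a) follows from Theorem 7.1(b), because $|M_{I,J}|=|M|$ only when $I=J=\emptyset$.

The condition in (b) means that $q=1$ in $S$, and then $d=0$ always. If $q\ne1$, then $1-[q]$ is a nonzero central idempotent of $\mathcal R_1$. So $[q]$ kills some nonzero $L_{M,F}(1)$. For this pair $d>0$, since $[q]$ acts as the identity in polynomial degree zero. ∎

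## 8. Examples

**8.1. Example.** Let $S=\{0,1,\dots,t\}$, with sums and products truncated at $t\ge1$, and let $k$ be any field. Then $q=\omega=t$, the separable semimodules are the finite lattices, and $U=1$. A maximal subsemimodule omits one join-irreducible element. A minimal congruence identifies one meet-irreducible element with its upper cover.

If $t=1$, there is no nonzero Beck module. If $t\ge2$, comparing the actions of $t$ and $t+1$ shows that Beck modules are the graded $k[M]$-modules with $\tau_aT_a=0$, all $s\ne1$ acting by zero. The simple ones are indexed by the pairs $c<a$ in $M$. They are one-dimensional, lie in degree $a$, and $\tau_b$ acts by $1$ if $b\le c$ and by $0$ otherwise. We have $T^{\mathbf e}=0$ as soon as two factors occur, since a nonzero product would require $a_2\le c_1<a_1\le c_2<a_2$. So only injective maps contribute to (6.4), and $\Sigma_{\mathbf d}$ permutes them freely.

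Thus $F_0$ is given by $d$ pairs $c_j<a_j$ and a module $D$. The active vertices correspond to the join-irreducible elements other than the $a_j$ and the meet-irreducible elements other than the $c_j$. Let $e$ be the number of vertices left by Step 4 of Theorem 4.6. For subsets $I,J$ of these vertices, $|M_{I,J}|=|M|-|I|-|J|$. Therefore

$$\dim L_{M,F}(n)=\frac{\ell\,\dim D}{|\operatorname{Aut}(M)|\,|\Sigma_{\mathbf d}|}\ n(n-1)\cdots(n-d+1)\sum_{i=0}^e(-1)^i\binom ei(|M|-i)^{n-d}.$$

For $t=1$ we have $d=0$ and $F(X)=k[M^X]\otimes V$, where $V$ is a simple $k\operatorname{Aut}(M)$-module and $\ell=\dim V$. This is formula (1.1), with the simple modules labelled by lattices in place of posets.

**8.2. Example.** Let $\Gamma$ be any finite monoid, and let $V$ be a simple $k\Gamma$-module, with $k$ algebraically closed. Make $S=\Gamma\sqcup\{0,\infty\}$ a semiring by setting $s+t=s\infty=\infty s=\infty$ for all nonzero $s,t$. Take $M=\{0,\infty\}$ and place $V$ in degree $\infty$, with $\tau_\infty$, $[0]$ and $[\infty]$ acting by zero. This is a simple Beck module. For the corresponding functor with $d=1$, no vertex is active, and

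$$\dim L_{M,F}(n)=n\,2^{n-1}\dim V.$$

So a formula valid for all finite semirings must involve the degrees of the simple modules of arbitrary finite monoids.

**8.3. Example.** This example shows the role of $U$. Let $S=M=\mathbb Z/l^2$ for a prime $l\ne p$. Let $F(X)=k[M^X]\otimes V$, where $V$ is a simple module for $G=S^\times$. After Step 1 of Theorem 4.6, we have $\mathcal C=\{lS\}$ and $U=1+lS$.

If $U$ acts trivially on $V$, nothing is deleted, and

$$\dim L_{M,F}(n)=\frac{\dim V}{l(l-1)}\big((l^{2n}-l^n)-l\,(l^n-1)\big).$$

Otherwise Step 2 deletes $lS$ from $\mathcal C$, and the dimension is $\dfrac{\dim V}{l(l-1)}\,(l^{2n}-l^n)$.
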